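# Changing clocks and frames in many-particle relativistic Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a single particle, relativistic Langevin equations keep their form under Lorentz transformations and under the passage to proper time. We determine exactly when this holds for $N$ interacting particles with nondegenerate noise. The system is Markovian in a second inertial frame, or in proper time, if and only if its worldlines are independent given a common random cause. It then obeys an explicit Langevin equation in every frame. For systems with an equilibrium, this condition excludes all interactions. The modified Jüttner law, however, survives interactions: the joint distribution at equal proper times converges in total variation to a product of equilibrium distributions, each reweighted by an inverse energy.

---

Langevin equations are a standard description of relativistic particles in a fluctuating medium [1–3]. They are usually written in the rest frame of the medium, and their form for other observers has to be derived. Dunkel, Hänggi and Weber [4] did this for one particle; see also [5]. They showed that the equation remains of Langevin–Itô type in any inertial frame and in proper time, and that a stationary Jüttner distribution acquires a factor $1/p^0$ in proper time. The transformation theory has since been developed in curved spacetime [6,7], and the modified distribution has been found in molecular dynamics [8]. Relaxation in laboratory time has been proved for one particle [9,10] and for interacting particles [11].

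These transformation rules concern a single worldline. With several particles, each carries its own clock. A new time parameter then cuts the worldlines at different laboratory times, and the usual time-change theorem no longer applies to the system. Which interacting Langevin systems can still be transformed, and what is their equilibrium in proper time? The no-interaction theorems for Hamiltonian mechanics [12] and for multi-time Schrödinger equations [13] suggest that interactions are an obstacle, but neither covers stochastic dynamics.

This paper answers both questions for smooth coefficients and nondegenerate noise. We first state the results and explain the mechanisms, and then give the proofs. Theorem 1 extends the rules of [4] to the largest class of such $N$-particle systems for which they can hold. This class contains systems with nontrivial couplings, but none that has an equilibrium. Theorem 2 extends the modified Jüttner law to all systems with an equilibrium, whether or not they can be transformed. It also shows that sampling at equal proper times removes every correlation between the particles.

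***Notation.—*** We set $c=1$ and work in $d\ge1$ space dimensions. Particle $a=1,\dots,N$ has mass $M_a>0$, state $z_a=(x_a,p_a)$, energy $p_a^0=(M_a^2+|p_a|^2)^{1/2}$ and velocity $v_a=p_a/p_a^0$. We write $z=(z_1,\dots,z_N)$ and $\xi_a=(t_a,z_a)$, and use capitals for the random variables $Z=(X,P)$. Probability is denoted by $\mathcal P$, expectation by $\langle\cdot\rangle$, and $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$ is the total variation distance.

***Relativistic Langevin systems.—*** In the laboratory frame $\Sigma$, the particles obey the Itô equations

$$
dX_a=\frac{P_a}{P_a^0}\,dt,\qquad dP_a=A_a(t,Z)\,dt+\sum_b C_{ab}(t,Z)\,dB_b, \tag{1}
$$

where the $B_b$ are independent $d$-dimensional Wiener processes. The coefficients are smooth, and $D=CC^{\mathsf T}$ is positive definite at every point. No growth bounds are imposed. We assume that from every initial datum $(t_0,z)$ the solution exists for all $t\ge t_0$ and, as in [4], that the proper times diverge. The generator is

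$$
L=\sum_a\big(v_a\cdot\nabla_{x_a}+A_a\cdot\nabla_{p_a}\big)+\tfrac12\sum_{a,b}D_{ab}:\nabla_{p_a}\nabla_{p_b}.
$$

We consider two families of clocks, both of the form $dS_a=\kappa_a\,dt$:

$$
S_a(t_0)=0,\qquad \kappa_a=M_a/p_a^0, \tag{2a}
$$

$$
S_a(t)=\gamma\,[t-w\cdot X_a(t)],\qquad \kappa_a=\gamma\,(1-w\cdot v_a). \tag{2b}
$$

The first gives the proper times. The second gives the time of a frame $\Sigma'$ with velocity $w$, where $0<|w|<1$ and $\gamma=(1-|w|^2)^{-1/2}$. Let $T_a(s)$ be the inverse of $S_a$. The reparameterized process is

$$
\hat\xi_a(s)=\big(T_a(s),\,Z_a(T_a(s))\big),\qquad s\ge s_{\rm in}:=\max_aS_a(t_0).
$$

For the clocks (2b), a Lorentz transformation of components turns $\hat\xi=(\hat\xi_1,\dots,\hat\xi_N)$ into the state seen in $\Sigma'$.

We call the system *Markovian* for a family of clocks if, for every initial datum, $\hat\xi$ is a Markov process in its own filtration. This is necessary for $\hat\xi$ to solve a well-posed Langevin equation.

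***Lorentz transformations.—*** Suppose that $T_1(s)<T_2(s)$. During the laboratory interval between these times, particle 1 lies in the future of the new observer, while particle 2 lies in the past. A force acting in this interval links past and future directly, and should destroy the Markov property. The following theorem identifies the exceptions. Let $\mathcal T=\bigcap_T\sigma(Z(t):t\ge T)$ be the tail $\sigma$-field, which contains the information that persists at arbitrarily late times.

**Theorem 1.** *The following statements are equivalent.*

*(i) The system is Markovian in at least one frame that moves relative to $\Sigma$.*

*(ii) The system is Markovian in proper time.*

*(iii) The noise satisfies $D_{ab}=\delta_{ab}D_a(t,z_a)$, and there are smooth one-particle drifts $A_a^0(t,z_a)$ and a smooth function $H(\xi_1,\dots,\xi_N)>0$ such that*

$$
(\partial_{t_a}+L_a^0)H=0\quad\text{for each }a,\qquad
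A_a=A_a^0+D_a\nabla_{p_a}\ln H\big|_{t_1=\dots=t_N=t}. \tag{3}
$$

*Here $L_a^0$ is the one-particle generator with coefficients $A_a^0,D_a$ evaluated at $\xi_a$.*

*(iv) For every initial datum, the $N$ worldlines are conditionally independent given $\mathcal T$.*

*If these statements hold, the system is Markovian in every inertial frame. For each family of clocks (2), it solves*

$$
dT_a=\frac{ds}{\kappa_a},\qquad d\hat X_a=\frac{v_a}{\kappa_a}\,ds,\qquad
d\hat P_a=\frac{A_a^0+D_a\nabla_{p_a}\ln H}{\kappa_a}\,ds+\Big(\frac{D_a}{\kappa_a}\Big)^{1/2}d\hat B_a, \tag{4}
$$

*with coefficients evaluated at $\hat\xi(s)$ and independent Wiener processes $\hat B_a$.*

For $N=1$, condition (iii) always holds with $H=1$, and (4) is the rule of [4]. For general $N$, Itô's formula converts (4) into a system of the form (1) in $\Sigma'$. Its drift is $A_a'^{\,0}+D_a'\nabla_{p_a'}\ln H$, where $A_a'^{\,0}$ and $D_a'$ follow from the one-particle rule and $H$ transforms as a scalar.

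An unconditional no-interaction theorem would be false. Take $N=2$, $d=1$, $D_a=1$, $A_a^0=0$ and

$$
H=e^{-\lambda^2(t_1+t_2)/2}\cosh\lambda(p_1+p_2).
$$

Then (3) holds with $A_1=A_2=\lambda\tanh\lambda(p_1+p_2)$. Each particle responds to the momentum of the other, yet the system is of Langevin type in all frames. Its law is a mixture of two noninteracting systems, with common constant force $+\lambda$ or $-\lambda$. By (iv), every admissible coupling arises from a common cause in this way.

***Proper-time equilibrium.—*** Now let the coefficients be independent of time and invariant under a closed group $\Gamma$ of translations of $(x_1,\dots,x_N)$. Write $\bar Z$ for $Z$ modulo $\Gamma$. Different choices of $\Gamma$ describe trapped particles, periodic boxes, freely moving clusters and homogeneous baths. Set $t_0=0$, and let $T_a(\tau)$ refer to the clocks (2a).

**Theorem 2.** *Suppose that $\bar Z$ has a stationary probability distribution $\pi$, and let $\pi_a$ be the probability distribution proportional to $\pi/p_a^0$. Then, from every initial state, the law of $\bar Z(t)$ converges to $\pi$ in total variation, and*

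$$
\lim_{\tau\to\infty}\Big\|\,{\rm Law}\big(\bar Z(T_1(\tau)),\dots,\bar Z(T_N(\tau))\big)-\pi_1\otimes\dots\otimes\pi_N\Big\|=0. \tag{5}
$$

*Moreover, (i)–(iv) hold if and only if there is no interaction, that is, $A_a=A_a(z_a)$ and $D_{ab}=\delta_{ab}D_a(z_a)$.*

No moment, reversibility or mixing-rate assumption is needed, and the divergence of the proper times is automatic here.

As an example, couple relativistic Ornstein–Uhlenbeck particles [1] by a smooth potential $U(x_1,\dots,x_N)$ with $e^{-\beta U}$ integrable:

$$
A_a=-\nabla_{x_a}U-\beta D_0v_a,\qquad C_{ab}=(2D_0)^{1/2}\delta_{ab}\mathbb 1 .
$$

The speeds are bounded, so there is no explosion, and $\pi\propto\exp[-\beta(U+\sum_ap_a^0)]$ is stationary. By (5), the joint law of the states $Z_a(T_a(\tau))$ converges to the density proportional to

$$
\prod_{a=1}^N n_a(x_a)\,\frac{e^{-\beta p_a^0}}{p_a^0}, \tag{6}
$$

where $n_a$ is the $a$th marginal of $e^{-\beta U}$. Even strongly bound particles thus appear independent at equal proper times. The same system is Markovian in a moving frame only if $U$ is a sum of one-body potentials.

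The mechanism behind (5) is a stochastic twin effect. The clocks drift apart, so equal proper times correspond to widely separated laboratory times. A related decoupling is known for regenerative processes whose clocks separate at a linear rate [14]. Theorem 2 also covers identical particles, whose clocks have the same mean rate.

***Rigorous justification.—*** Let $Y$ denote $Z$ or, when proper times are involved, $(Z,S_1,\dots,S_N)$. In the second case, $L$ includes the term $\sum_a\kappa_a\partial_{s_a}$. For $\omega=(t,y)$, define the open forward cone $\mathcal C(\omega)$ by $t'>t$ and, for all $a$,

$$
|x_a'-x_a|<t'-t,\qquad\text{respectively}\qquad s_a'>s_a,\quad |x_a'-x_a|^2+(s_a'-s_a)^2<(t'-t)^2 .
$$

The momenta are unrestricted. We need three facts. They also hold for equations that may explode, if paths are killed at explosion.

**(F1) Regularity.** The noise spans all momentum directions. Its brackets with the drift produce the derivatives of $(v_a,M_a/p_a^0)$, which parameterizes a unit hemisphere. The first and second derivatives span $\mathbb R^{d+1}$. Hence Hörmander's theorem [15] applies to $\partial_t+L-W$ and its adjoint, for any smooth $W$. Distributional solutions are smooth, and transition kernels, with or without killing outside a ball, have smooth densities. By the closed graph theorem, each derivative of a solution is bounded on a compact set by a constant times the $L^1$ norm of the solution on a neighborhood.

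**(F2) Positivity.** The transition density $q(\omega;\omega')$ is positive on $\mathcal C(\omega)$. Indeed, every smooth momentum path is a controlled path. By the support theorem [16], $\{q(\omega;\cdot)>0\}$ is therefore dense in the cone. The forward equation is the backward equation, with a potential, of a time-reversed diffusion of the same type. By the Feynman–Kac formula and the support theorem, a zero at $\omega'\in\mathcal C(\omega)$ would spread to the backward cone of $\omega'$. This cone meets $\mathcal C(\omega)$ in an open set, a contradiction.

**(F3) Harnack inequality** (cf. [17]). Let $K\subset\mathcal C(\omega)\cap\{t<T\}$ be compact. There is a constant $c_K$ such that, for all large $n$, every solution $f\ge0$ of $(\partial_t+L-W)f=0$ on $\{t<T,\ |y|<n\}$ satisfies $\sup_Kf\le c_Kf(\omega)$. To see this, kill the process outside a fixed large ball. The killed densities increase to $q$ with the radius, locally uniformly by (F1), so they are bounded below near $K$ by (F2). Since $W$ is bounded on the ball, Itô's formula shows that a multiple of $f(\omega)$ dominates the $L^1$ norm of $f$ near $K$. Now apply (F1).

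Steps 1–6 prove Theorem 1, and Steps 7–10 prove Theorem 2.

**Step 1: Bridges factorize.** Fix $a\ne b$ and a point $(t_*,z_*)$. In case (i), assume that the $N$ projections of the positions on $w$ are distinct, which holds on a dense set. We claim that each of (i), (ii) and (iv) provides:

- a partition $I\cup J$ of the particles that separates $a$ from $b$;
- a point $\omega_*=(t_*,y_*)$ over $(t_*,z_*)$;
- points $\omega_-=(u,y_-)$ and $\omega_+=(u',y_+)$, with $\omega_*\in\mathcal C(\omega_-)$ and $\omega_+\in\mathcal C(\omega_*)$, such that $Y_I$ and $Y_J$ are independent under the bridge from $\omega_-$ to $\omega_+$.

In case (ii), complete $z_*$ by distinct positive proper times. In cases (i) and (ii), the clocks then have distinct readings at $\omega_*$. Choose a level $s$ between the readings of $a$ and $b$ and different from all readings. Let $I$ contain the particles with readings above $s$, and $J$ the others. Start the system at the positions $x_*$, so early that $\omega_*$ is in the cone of the initial point and all its readings exceed $s_{\rm in}$. For $u<t_*<u'$ close to $t_*$, consider the event

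$$
\mathcal E=\{S_i(u)>s\ \text{ for } i\in I;\quad s_{\rm in}<S_j(u),\ S_j(u')<s\ \text{ for } j\in J\}.
$$

It is determined by $(Y(u),Y(u'))$, and also by the past of $\hat\xi$ at time $s$.

On $\mathcal E$, the segment $Y_J[u,u']$ belongs to this past, and $Y_I[u,u']$ belongs to the future. Let $\mathcal O$ be the rest of the path of $\hat\xi$, including the endpoints of these segments. It contains $\hat\xi(s)$. By hypothesis, past and future are independent given $\hat\xi(s)$. Further conditioning on a part of each preserves independence. On $\mathcal E$, the two segments are therefore independent given $\mathcal O$.

Now $\mathcal O$ contains $Y(u)$ and $Y(u')$, and is a function of the laboratory path outside $(u,u')$. By the Markov property in $\Sigma$, conditioning the segments on $\mathcal O$ is the same as conditioning on $(Y(u),Y(u'))$. Thus almost every bridge with endpoints in $\mathcal E$ factorizes. The endpoints that also satisfy the cone conditions have positive probability by (F2). This proves the claim in cases (i) and (ii).

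In case (iv), the worldlines stay independent when we condition on their states at $u$ and $u'$ in addition to $\mathcal T$. Since $\mathcal T$ is determined by the path after $u'$, the Markov property allows us to drop $\mathcal T$. Hence almost all bridges factorize.

**Step 2: The bridge coefficients split.** Put $g=q(\,\cdot\,;\omega_+)$. Before time $u'$, the bridge is the Doob transform of (1) by $g$. It has noise matrix $D$ and drift

$$
A^g=A+D\nabla_p\ln g .
$$

By (F2), its one-time densities are positive near $\omega_*$.

The process $Y_I$ is a continuous semimartingale in its own filtration, by Stricker's theorem [18]. Its local martingale part remains a local martingale when the independent process $Y_J$ is added to the filtration. By uniqueness of the decomposition, $A^g_I(t,Y(t))$ and $D_{II}(t,Y(t))$ are functions of the path of $Y_I$ alone. Since $Y_J(t)$ is independent of that path, continuity shows that $A_I^g$ and $D_{II}$ do not depend on $y_J$ near $\omega_*$. The same holds with $I$ and $J$ exchanged. Independent continuous local martingales have zero covariation, so $D_{IJ}=0$ near $\omega_*$.

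The pair $a,b$ was arbitrary, and the points $(t_*,z_*)$ are dense. Therefore $D_{ab}=\delta_{ab}D_a(t,z_a)$ everywhere.

**Step 3: A local condition on the drift.** It remains to eliminate the unknown function $g$. We use an invariant of bridges, in the spirit of reciprocal characteristics [19]. For a drift $F$, put $\theta_a=D_a^{-1}F_a$. Along smooth timelike worldlines, define

$$
\mathcal L_F=\sum_a\Big[\theta_a\cdot\dot p_a-\tfrac12\,\theta_a\cdot D_a\theta_a-\tfrac12\,D_a:\nabla_{p_a}\theta_a\Big].
$$

Let $L_F$ be the generator with drift $F$. Substituting $\theta+\nabla_p\varphi$ for $\theta$ gives, for smooth $\varphi(t,y)$,

$$
\mathcal L_{F+D\nabla_p\varphi}-\mathcal L_F=\frac{d\varphi}{dt}-e^{-\varphi}(\partial_t+L_F)e^{\varphi}. \tag{7}
$$

Because $(\partial_t+L)g=0$, Eq. (7) and Step 2 imply that, near $\omega_*$,

$$
\mathcal L_A=\mathcal L_I+\mathcal L_J-\frac{d}{dt}\ln g, \tag{8}
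$$

where $\mathcal L_I$ involves only the particles in $I$, and $\mathcal L_J$ only those in $J$.

Let $E_a$ be the Euler–Lagrange expression of $\mathcal L_A$ with respect to $x_a$. It is a smooth function of $t$ and finitely many derivatives of the worldlines. Take any short smooth path through $\omega_*$, and vary $x_a$ and $x_b$ by compactly supported functions $\eta_a$ and $\eta_b$. The mixed second variation of $\int\mathcal L_A\,dt$ is

$$
\int\eta_a\cdot\mathcal D\eta_b\,dt,\qquad \mathcal D=\sum_k\frac{\partial E_a}{\partial x_b^{(k)}}\,\frac{d^k}{dt^k}. \tag{9}
$$

By (8), only the final value of $\ln g$ contributes. If $Y=Z$, this value is unchanged, and (9) vanishes. If $Y$ includes the proper times, (9) equals

$$
-(\partial_{s_a}\partial_{s_b}\ln g)\,\delta s_a[\eta_a]\,\delta s_b[\eta_b],
$$

a bilinear form of rank at most one. If a coefficient of $\mathcal D$ were nonzero at $t_*$, test functions on two disjoint nearby intervals would give rank at least two. Hence $\mathcal D=0$ at $t_*$ in both cases.

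The path was arbitrary. By density and continuity, $E_a$ depends only on $t$ and the worldline of particle $a$, everywhere.

**Step 4: A global Doob transform.** Let $\mathcal L_a^*$ be $\mathcal L_A$ with all particles other than $a$ at rest at the origin. By Step 3, the Euler–Lagrange expressions of $\mathcal N=\mathcal L_A-\sum_a\mathcal L_a^*$ vanish identically.

In velocity variables, $\mathcal N=\alpha(t,x,v)\cdot\dot v+\alpha_0(t,x,v)$, where $v$ ranges over a product of balls. The coefficient of $\ddot v$ in the Euler–Lagrange equations gives $\partial_{v_j}\alpha_i=\partial_{v_i}\alpha_j$. Thus $\alpha=\nabla_v\varphi_1$, and $\mathcal N-d\varphi_1/dt$ is a function of $(t,x,v)$ with vanishing Euler–Lagrange expressions. The coefficient of $\dot v$ shows that this function is affine in $v$. The remaining terms say that the corresponding one-form in $(t,x)$ is closed, hence exact. Therefore $\mathcal N=d\varphi/dt$ for a smooth, globally defined $\varphi(t,z)$.

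Define $A_a^0$ as $A_a$ with $z_b=0$ for all $b\neq a$. Then $\sum_a\mathcal L_a^*=\mathcal L_{A^0}-\sum_aW_a$ for smooth functions $W_a(t,z_a)$, so that

$$
\mathcal L_A-\mathcal L_{A^0}=\frac{d\varphi}{dt}-\sum_aW_a .
$$

Put $h=e^\varphi$. Comparing the coefficients of $\dot p$, and then using (7), we obtain

$$
A_a=A_a^0+D_a\nabla_{p_a}\ln h,\qquad \Big[\partial_t+\sum_a(L_a^0-W_a)\Big]h=0. \tag{10}
$$

**Step 5: Extension to $N$ times.** Let $\mathcal Q_a$ be the law generated by $L_a^0$. Apply Girsanov's theorem up to the exit times of compact sets, and use that (1) does not explode. On nonexploded paths up to time $T$, this gives

$$
d\mathcal P=\frac{h(T,Z(T))}{h(t_0,z)}\prod_ae^{-\int_{t_0}^TW_a\,dt}\,d\mathcal Q_a. \tag{11}
$$

Let $k_a(\xi_a;T,dz_a')$ be the Feynman–Kac kernel of $L_a^0-W_a$, and define

$$
H(\xi_1,\dots,\xi_N)=\int h(T,z')\prod_ak_a(\xi_a;T,dz_a'),\qquad T>\max_at_a. \tag{12}
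$$

Since $\mathcal P$ has mass one, (11) shows that $H=h$ at equal times. By the Chapman–Kolmogorov equation, $H$ is then independent of $T$. It is clearly positive.

To prove that $H$ is finite and smooth, kill the kernels outside balls of radius $n$ and cut off $h$ inside these balls. This gives smooth functions $H_n\uparrow H$ that solve $(\partial_{t_a}+L_a^0-W_a)H_n=0$ for each $a$. Any compact set of arguments lies in the product of the cones of an equal-time point $(t_0,z)$, if $t_0$ is early enough. Applying (F3) to one variable after another bounds $H_n$ on this set by a constant times $h(t_0,z)$. Applying (F1) in the same way bounds all mixed derivatives. Thus $H$ is smooth and solves the same $N$ equations.

Finally, let $g_a(\xi_a)$ be $H$ with the other arguments frozen. Replace $A_a^0$ by $A_a^0+D_a\nabla_{p_a}\ln g_a$, and $H$ by $H/\prod_ag_a$. This removes the potentials $W_a$ and gives (3). Hence each of (i), (ii) and (iv) implies (iii).

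**Step 6: The converse.** Assume (iii), and let $h$ be $H$ at equal times. Then (10) and (11) hold with $W_a=0$.

The given $H$ coincides with the right side of (12). Indeed, it is at least as large, by Itô's formula and Fatou's lemma in each variable. The difference solves the $N$ equations and vanishes at equal times, so it is zero by (F3).

Stop each worldline at its own stopping time $T_a(s)$. Restrict (11) to the event $\max_aT_a(s)<T$, and apply the strong Markov property of each $\mathcal Q_a$. Using (12) and letting $T\to\infty$, we find for the stopped worldlines

$$
d\mathcal P=\frac{H(\hat\xi(s))}{h(t_0,z)}\prod_ad\mathcal Q_a, \tag{13}
$$

on the event that every particle reaches the level $s$.

Under $\prod_a\mathcal Q_a$, the one-particle time-change rule [4] applies to each worldline separately, up to its lifetime. It makes $\hat\xi$ a Markov process with generator $\sum_a\kappa_a^{-1}(\partial_{t_a}+L_a^0)$, and this generator annihilates $H$. By (13), $\mathcal P$ is the Doob transform of this process by $H$. It is therefore Markovian, and Girsanov's theorem yields (4). This proves (i), for every frame, and (ii).

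In (11), a product measure is weighted by a function of $Z(T)$ only. So the worldlines up to time $T$ are independent given $Z(T)$. By the Markov property, they are also independent given $\mathcal G_T=\sigma(Z(t):t\ge T)$. For bounded functionals $f_a$ of the separate worldlines on a fixed finite interval, and large $T$,

$$
\Big\langle\prod_af_a\,\Big|\,\mathcal G_T\Big\rangle=\prod_a\langle f_a\,|\,\mathcal G_T\rangle .
$$

Backward martingale convergence as $T\to\infty$ gives (iv). This last argument is a pathwise counterpart of the product structure of Martin boundaries [20]. Theorem 1 is proved. ∎

**Step 7: Recurrence.** Assume the hypotheses of Theorem 2. Let $\rho(z)$ be the probability of a shift-invariant event for $\bar Z$. The function $\rho$ is continuous by (F1), and $\rho(Z(t))$ is a bounded martingale. In the stationary process its second moment is constant, so the martingale is constant in time. Thus, for some $z$, the function $\rho$ equals $\rho(z)$ on the sections of the cone of $z$ at all integer times. These sections exhaust the state space, so $\rho$ is constant.

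By (F2), $\pi$ charges every nonempty open set. Poincaré recurrence and the constancy of $\rho$ show that, from every initial state, $\bar Z$ almost surely visits each such set at arbitrarily late times. Likewise, the proper times diverge in the stationary process by the ergodic theorem, and hence from every initial state.

**Step 8: Loss of memory, including the clocks.** Take $Y=(Z,S)$. We first show that every bounded solution $G(t,y)$ of $(\partial_t+L)G=0$, defined for all $t$, is constant.

The martingale $G(t,Y(t))$ has a limit $G_\infty$. Put

$$
\mathcal V_G(\omega)=\big\langle(G_\infty-G(\omega))^2\big\rangle_\omega .
$$

This bounds $\langle(G(t',Y(t'))-G(\omega))^2\rangle_\omega$ at every later time $t'$. By martingale convergence, $\mathcal V_G$ tends to zero along almost every trajectory.

The dynamics commutes with the group $\Theta=\mathbb R\times\Gamma\times\mathbb R^N$ of translations of $(t,x,s)$. Fix $\vartheta\in\Theta$ and a point $\omega_*$. The cones of $\omega_*$ and $\vartheta\omega_*$ intersect. By (F2), for $\omega$ in a neighborhood $O$ of $\omega_*$, both $q(\omega;\cdot)$ and $q(\vartheta\omega;\cdot)$ are bounded below on a fixed open set. Comparing $G(\omega)$ and $G(\vartheta\omega)$ with the values of $G$ on that set gives

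$$
|G(\vartheta\omega)-G(\omega)|^2\le c\,\big[\mathcal V_G(\omega)+\mathcal V_{G\circ\vartheta}(\omega)\big],\qquad\omega\in O, \tag{14}
$$

with $c$ independent of $G$. Applied to the translates of $G$, this inequality extends to all $\omega\in\Theta O$.

By Step 7, the trajectory visits $\Theta O$ at arbitrarily late times. The bounded martingale $(G\circ\vartheta-G)(t,Y(t))$ therefore has limit zero, so $G\circ\vartheta=G$. Hence $G$ depends only on $\bar z$. Since $G(\bar Z(t))$ converges while $\bar Z$ revisits every open set, $G$ is constant.

As usual [21], this implies loss of memory: for any two initial states $y,y'$,

$$
\big\|{\rm Law}_yY(t)-{\rm Law}_{y'}Y(t)\big\|\to0. \tag{15}
$$

Indeed, the distance is nonincreasing in $t$. If it stayed above $\delta>0$, there would be sets $B_n$ for which $G_n(t,y)=\mathcal P_{t,y}(Y(n)\in B_n)$ satisfies $G_n(0,y)-G_n(0,y')\ge\delta$. By (F1), a subsequence would converge to a nonconstant bounded solution.

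By (15), the conditional probability of a tail event given the path up to time $t$ does not depend on that path. Lévy's zero-one law shows that $\mathcal T$ is trivial. Statement (iv) then says that the worldlines are independent. The argument of Step 2, applied to the unconditioned process, shows that there is no interaction. Conversely, a noninteracting system satisfies (iii) with $H=1$. This proves the last assertion of Theorem 2. Integrating (15) over $\pi$ proves convergence in laboratory time.

**Step 9: Convergence for one clock.** Put $R_a(\tau)=\bar Z(T_a(\tau))$. In the stationary process, for bounded $f$,

$$
\int_0^T\kappa_a(t)\,f\big(R_a(S_a(t)+\tau)\big)\,dt=\int_0^{S_a(T)}f\big(R_a(s+\tau)\big)\,ds .
$$

The right side differs from its value at $\tau=0$ by at most $2\tau\sup|f|$. Taking expectations, dividing by $T$ and letting $T\to\infty$ shows that $\pi_a\propto\kappa_a\pi$ is invariant for $R_a$.

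Now allow arbitrary initial clock readings $s_a$. Since $\kappa_a\le1$, we have $T_a(\tau)\ge\tau-s_a$. Thus $Y(T_a(\tau))$ is a function of the path after a deterministic time that diverges with $\tau$. By (15),

$$
\big\|{\rm Law}_yY(T_a(\tau))-{\rm Law}_{y'}Y(T_a(\tau))\big\|\to0. \tag{16}
$$

Integrating over $\pi_a$, with the clocks started at zero, gives for every $\bar z$

$$
\varepsilon_a(\bar z,\tau):=\big\|{\rm Law}_{\bar z}R_a(\tau)-\pi_a\big\|\to0. \tag{17}
$$

**Step 10: The clocks decouple.** Fix $\ell>0$ and $a\ne b$. Apply (16) to two initial states that differ only in the reading of clock $b$. It shows that the law of $S_b(T_a(\tau))$ is asymptotically invariant under each fixed translation. Comparing $[\tau-\ell,\tau]$ with arbitrarily many disjoint translates, we obtain

$$
\mathcal P\big(S_b(T_a(\tau))\in[\tau-\ell,\tau]\big)\to0 .
$$

Let $\Delta_a=[T_a(\tau-\ell),T_a(\tau)]$. If two of these intervals meet, the right endpoint of one lies in the other. Hence the probability $\delta(\tau)$ that some pair meets tends to zero.

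Order the left endpoints as $\sigma_1\le\dots\le\sigma_N$, with labels $a_1,\dots,a_N$ and ties broken by label. The $\sigma_j$ are stopping times, and $a_1,\dots,a_j$ are known at time $\sigma_j$. Let $R^{(j)}$ be the vector whose entries $a_1,\dots,a_j$ are the true values $R_a(\tau)$, while each other entry $a$ is an independent sample from $\pi_a$. Then $R^{(N)}$ is the vector in (5), and $R^{(0)}$ has law $\pi_1\otimes\dots\otimes\pi_N$.

Except on an event of probability at most $\delta(\tau)$, the intervals $\Delta_{a_1},\dots,\Delta_{a_{j-1}}$ have ended by time $\sigma_j$. Whether they have ended is known at $\sigma_j$, and in that case their entries are known as well. By the strong Markov property, the conditional law of $R_{a_j}(\tau)$ is within $\varepsilon_{a_j}(\bar Z(\sigma_j),\ell)$ of $\pi_{a_j}$. Therefore

$$
\big\|{\rm Law}\,R^{(j)}-{\rm Law}\,R^{(j-1)}\big\|\le\delta(\tau)+\big\langle\varepsilon_{a_j}(\bar Z(\sigma_j),\ell)\big\rangle .
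$$

Summing over $j$ bounds the distance in (5) by

$$
N\delta(\tau)+\sum_a\big\langle\varepsilon_a(R_a(\tau-\ell),\ell)\big\rangle .
$$

By (17), this tends to $\sum_a\int\varepsilon_a(\bar z,\ell)\,\pi_a(d\bar z)$ as $\tau\to\infty$. The last expression tends to zero as $\ell\to\infty$, by (17) and dominated convergence. Theorem 2 is proved. ∎

***Conclusions.—*** The two one-particle results of [4] extend to many particles in different ways. The freedom to change the time parameter holds exactly for mixtures of noninteracting systems of the form (3), and one additional frame suffices to test for it. An interacting Langevin model with an equilibrium is Markovian only in the frame in which it was written. The inverse-energy reweighting of the equilibrium, by contrast, holds for all such models, and the proper-time limit is a product even when the laboratory equilibrium is strongly correlated. Our proofs use smooth coefficients and nondegenerate noise, and they give no rate of convergence in (5). Singular potentials, degenerate noise and retarded interactions remain to be treated.
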